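# Non-Markovian diffusion over an anharmonic potential barrier: critical velocity and low-temperature over-passing probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The over-passing probability across a concave, non-parabolic barrier is studied with the classical generalized Langevin equation, without expanding in the anharmonicity. For a wide class of friction-memory functions it is proved that passage is decided by a single critical velocity, which obeys an exact sum rule. The low-temperature probability is obtained together with its prefactor. For kinetic energy $K$ and barrier height $B$, the activation exponent is at least $B-K$, with equality at exactly one energy. Around this energy the probability has a closed form, determined by the dominant root of the characteristic function and by one noiseless trajectory. The known parabolic formula is a special case.

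## I. Introduction

Fusion of heavy nuclei, reactions in solution and conformational changes of molecules all involve a collective variable that climbs a barrier while exchanging energy with its surroundings. Such motion is commonly described by a generalized Langevin equation (GLE), in which a friction-memory function (FMF) fixes both the dissipation and the noise [1–3]. In a collision the initial position and kinetic energy are prescribed, so the quantity of interest is an over-passing probability rather than an equilibrium rate.

For a parabolic barrier this probability was found for Markovian friction in [4] and for an exponential FMF in [5]. Yilmaz, Ayik, Abe and Boilley [6] treated a general FMF and obtained

$$
P=\frac12\,\mathrm{Erfc}\left\{\frac{\sqrt B-y\sqrt K}{\sqrt{T(1-y^2)}}\right\},\tag{1}
$$

where $T$ is the temperature and $y$ is the Grote–Hynes factor [7]. They also found that for $K\le B$ the largest value is $P_{\max}=\frac12\mathrm{Erfc}\sqrt{(B-K)/T}$, reached when $K=y^2B$.

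Later work covers two-dimensional quadratic saddles [8] and, approximately, joined parabolas [9]. Anharmonic corrections to equilibrium rates are known perturbatively [10–12]. In particular, Bartsch and coworkers [11,12] expand a noise-dependent critical velocity at the barrier top for Markovian and exponential friction. Wiggins [13] relates a near-threshold probability to the linear response of a weakly forced Hamiltonian model. A recent review [14] notes that no general solution for the phase-space splitting probability is known, even without memory. The parabolic approximation cannot supply one, because a particle starting a finite distance from the top feels the whole slope, and the error enters the exponent.

Here we treat the anharmonic problem directly. We derive an exact representation of $P$, Eq. (12), and an exact sum rule, Eq. (16). We then obtain the low-temperature probability near the classical threshold, Eq. (17), and away from it, Eq. (20). Our main result concerns sub-barrier energies. The exponent is at least $B-K$, with equality only at the kinetic energy $K_*$ that a noiseless descent from the top delivers at the starting point. For $K-K_*=O(\sqrt T)$,

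$$
P\simeq y\sqrt{\frac{T}{2\pi\Sigma}}\;\exp\left\{-\frac{B-K}{T}-\frac{(K-K_*)^2}{2\Sigma T}\right\},\tag{2}
$$

with $\Sigma$ given explicitly by Eq. (24). The sign $\simeq$ means that the ratio tends to one as $T\to0$.

The anharmonicity may be arbitrarily strong for Markovian friction, for non-Ohmic friction with exponent $0.53\le\alpha<2$, and for exponential friction with short or long memory. For every other FMF whose spectrum satisfies condition (A1) below, an explicit finite range of curvatures is allowed.

Several ideas are borrowed. The critical velocity is that of [11,12], and the role of time-reversed relaxation goes back to Onsager and Machlup [15]. Prefactors have been matched to a flux through the saddle in rate theory [16]. The Gaussian Laplace method follows [17,18].

Section II contains the exact expressions, Section III their analysis, and Section IV the conclusion.

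## II. Formal expression for the over-passing probability

### A. The GLE and the assumptions

With unit mass and $k_B=1$, the GLE is

$$
\ddot q=F(q)-\int_0^t\chi(t-t')\dot q(t')\,dt'+\epsilon(t),\qquad
\langle\epsilon(t)\epsilon(t')\rangle=T\chi(|t-t'|),\tag{3}
$$

where $\epsilon$ is centered and Gaussian and $F=-V'$. We take $V(0)=F(0)=0$, with $F''$ and $F'''$ continuous and bounded, and

$$
0<\Omega_-^2\le F'(q)\le\Omega_+^2,\qquad \Omega^2=F'(0).\tag{4}
$$

The particle starts at $q_0<0$ with velocity $v_0$. Thus $B=-V(q_0)$, $K=v_0^2/2$, and $P=\lim_{t\to\infty}\mathrm{Prob}\{q(t)>0\}$.

The FMF is $\chi(t)=\int_0^\infty\cos\omega t\,d\mu(\omega)$, where $\mu\ge0$ has no atom at zero and $\int d\mu/(1+\omega^2)<\infty$. Let $\tilde\chi$ be its Laplace transform. The characteristic function $D(s)=s^2+s\tilde\chi(s)-\Omega^2$ has one positive root $s_1$, and $y=s_1/\Omega$.

As a function of $s^2$, $D$ maps the upper half-plane into itself. Hence $1/D$ is the Stieltjes transform of a probability measure whose only unstable part is an atom at $s_1$. This is the normal-mode decomposition of [19]. The inverse Laplace transform of $1/D$ is therefore

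$$
h(t)=Re^{s_1t}+O(1+t),\qquad R>0.\tag{5}
$$

Let $g$ be the inverse transform of $1/(s^2+s\tilde\chi)$, with $g=0$ for $t<0$. A free particle with Maxwellian initial velocity has a stationary velocity with covariance $T\dot g$ [20]. We write $\dot g(t)=\int_0^\infty\cos\omega t\,d\nu(\omega)$. Here $\nu$ is a probability measure, whose absolutely continuous part has density $n(\omega)=(2/\pi)\mathrm{Re}\,[i\omega+\tilde\chi(i\omega)]^{-1}$.

For a measurable $c(t)\in[\Omega_-^2,\Omega_+^2]$, the response to a kick at time $t'$ is defined by

$$
U(t,t')=g(t-t')+\int_{t'}^tg(t-t'')c(t'')U(t'',t')\,dt''.\tag{6}
$$

We make two assumptions, which are verified in Section III E.

**(A1)** The spectrum has no gap: $\int_0^\Lambda d\omega/n(\omega)<\infty$ for every $\Lambda$.

**(A2)** Early kicks dominate: there are $C,\gamma,L_0>0$, independent of $c$, such that $|U(L,t)|\le Ce^{-\gamma t}U(L,0)$ for $L\ge L_0$ and $0\le t\le L$.

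Below, $C$ denotes constants that may change from line to line. Since $U(L,L-t)\approx t$ for small $t$, (A2) gives $U(L,0)\ge e^{\gamma L}/C$. The choice $c=\Omega^2$ shows that $\gamma\le s_1$.

Let $\mathcal H$ be the space of complex functions in $L^2(\nu)$, with the real product $(a,b)=\mathrm{Re}\int\bar ab\,d\nu$ and norm $\|\cdot\|$. Let $\mathcal H_0$ be the orthogonal complement of the constant $1$. Put

$$
X_a(t)=\int_0^t(1,e^{i\omega t'}a)\,dt',\qquad\text{so that } X_1=g .
$$

The free thermal displacement is $\sqrt T X_N$, where $N$ is white noise on $\mathcal H$. Fixing the initial velocity leaves the process $\zeta=X_{N_0}$, where $N_0$ is white noise on $\mathcal H_0$. The GLE is then equivalent to

$$
q=x+v_0g+g*F(q),\tag{7}
$$

where $*$ denotes convolution and the source is $x=q_0+\sqrt T\zeta$.

For a source of finite energy, $x=q_0+X_z$ with $z\in\mathcal H_0$, define

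$$
a(t)=e^{i\omega t}\Big[v_0+z+\int_0^te^{-i\omega t'}F(q(t'))\,dt'\Big],\qquad
H=\tfrac12\|a\|^2+V(q)=K+\tfrac12\|z\|^2-B.\tag{8}
$$

Since $\dot q=(1,a)$, the energy $H$ is conserved. The state $(q,a)$ determines both the future and the past.

Let $E_\sigma$ be the space of continuous functions with $e^{-\sigma t}x(t)\to0$, normed by $|x|_\sigma=\sup_te^{-\sigma t}|x(t)|$. The map $a\mapsto X_a$ into $E_\sigma$ is compact. Also $\zeta\in E_\sigma$ almost surely, since $\langle\int e^{-\sigma t}|\dot\zeta|dt\rangle<\infty$.

Besides the Cameron–Martin formula we use three standard facts [21].

- Fernique's theorem: $\langle\exp(\delta|\zeta|_\sigma^2)\rangle<\infty$ for small $\delta>0$.
- The large-deviation principle: the upper limit of $T\ln\mathrm{Prob}\{\sqrt T\zeta\in S\}$ for closed $S$ is at most, and the lower limit for open $S$ at least, $-\inf\{\|z\|^2/2:X_z\in S\}$.
- Varadhan's lemma: for continuous $\Phi\ge0$, $-T\ln\langle e^{-\Phi(\sqrt T\zeta)/T}\rangle\to\inf_z[\|z\|^2/2+\Phi(X_z)]$.

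### B. The critical velocity

The difference of two solutions of Eq. (7) solves a linear equation, in which $c(t)$ is a difference quotient of $F$. Hence

$$
\delta q(L)=\delta v_0\,U(L,0)+\delta x(L)+\int_0^LU(L,t)c(t)\,\delta x(t)\,dt.\tag{9}
$$

Let $0<\sigma<\gamma$ and $L\ge L_0$. By (A2) there is exactly one velocity $v_L[x]$ for which $q(L)=0$. For other velocities, with a suitable $c$,

$$
q(L)=(v_0-v_L[x])\,U(L,0).\tag{10}
$$

Moreover $|v_L[x]-v_L[x']|\le C|x-x'|_\sigma$, uniformly in $L$. We now show that $v_L$ converges as $L\to\infty$.

Let $\psi\ge0$ be a Schwartz function of unit integral whose Fourier transform has compact support. For real integrable $f$, (A1) and the Cauchy–Schwarz inequality give

$$
\sup_t|\psi*f(t)|\le C_\psi\|\hat f\|,\qquad \hat f(\omega)=\int e^{-i\omega t}f(t)\,dt.\tag{11}
$$

Take first a source of finite energy. Let $q_L$ be the solution with $v_0=v_L$, and put $f_L=F(q_L)\mathbf 1_{[0,L]}$. The energy is bounded uniformly in $L$, and $\|a(L)\|^2=2H$. By Eq. (8), $\|\hat f_L\|\le C$.

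Let $m=\max_{[0,L]}|q_L|$, so that $|\dot q_L|\le(2H+\Omega_+^2m^2)^{1/2}$. If $m$ is large, $|q_L|\ge m/2$ within a distance $1/(4\Omega_+)$ of the maximum point. This interval lies inside $[0,L]$, because the end values are $q_0$ and $0$. A sufficiently concentrated $\psi$, independent of $L$, then gives $|\psi*f_L|\ge\Omega_-^2m/4$ at the maximum point. Equation (11) shows that $m\le C$.

Applying Eq. (10) to $q_{L'}$ with $L'>L$ yields $|v_{L'}-v_L|\le Ce^{-\gamma L}$. Thus $v_L$ converges, and $q_L$ converges locally uniformly to a bounded Lipschitz solution $q$. We call $q$ the critical trajectory.

A weak limit of $\hat f_L$ in $\mathcal H$, together with (A1), represents $\psi*F(q)$ as the Fourier transform of an integrable function. Hence $\psi*F(q)$ vanishes at infinity. Since $F(q(t))$ is uniformly continuous and $\psi$ can be arbitrarily concentrated, $q(t)\to0$. In particular, *every critical trajectory of finite energy has $H\ge0$.*

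Next, the functions $X_z$ with $z\in\mathcal H_0$ are dense in $\{x\in E_\sigma:x(0)=0\}$. Indeed, a continuous functional on $E_\sigma$ is a measure $\pi$ with an exponential moment. Its value on $X_z$ is $(\hat p,z)$, where $p(t)=\pi((t,\infty))$ for $t\ge0$. If this vanishes on $\mathcal H_0$, then $\hat p$ is constant by (A1), and zero by the Riemann–Lebesgue lemma. So $\pi$ is concentrated at $t=0$.

By density and the uniform Lipschitz bound, $v_c[x]=\lim v_L[x]$ exists and is Lipschitz on all of $E_\sigma$. Equation (10) shows that $q(t)\to\pm\infty$ for $v_0\gtrless v_c$. It also shows that any solution that is $o(e^{\gamma t})$ has $v_0=v_c$.

Finally, $v_c[x+\theta g]=v_c[x]-\theta$. Choose $z_1\in\mathcal H_0$ with $X_{z_1}$ so close to $g$ that $\theta\mapsto v_c[x+\theta X_{z_1}]$ has slope at most $-1/2$. Conditioning on the noise orthogonal to $z_1$ shows that $v_c[q_0+\sqrt T\zeta]$ has no atoms. Therefore the limit defining $P$ exists, and at every temperature

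$$
P=\mathrm{Prob}\{\Psi(\sqrt T\zeta)<v_0\},\qquad \Psi(\eta)=v_c[q_0+\eta].\tag{12}
$$

### C. Expansion of the critical velocity

Let $c(t)\in[\Omega_-^2,\Omega_+^2]$ tend to $\Omega^2$, and consider

$$
\mathcal L(\delta v,\delta q)=\delta q-\delta v\,g-g*(c\,\delta q).
$$

This operator is an isomorphism from $\mathbb R\times E_\sigma$ onto $E_\sigma$ for $0<\sigma<\gamma$.

To see this, take first $c=\Omega^2$. The equation $\mathcal L(\delta v,\delta q)=\eta$ gives $\delta q=\eta+\delta v\,h+\Omega^2h*\eta$. By Eq. (5), this lies in $E_\sigma$ exactly when $\delta v=-\Omega^2\int_0^\infty e^{-s_1t}\eta\,dt$. The term $g*[(c-\Omega^2)\delta q]$ is a compact perturbation, so $\mathcal L$ has index zero. It is injective because $U(t,0)\ge e^{\gamma t}/C$.

Write $\mathcal L^{-1}\eta=(\ell(\eta),\mathcal G\eta)$ and $w(t)=-\ell(g(\cdot-t))$. Then $w(0)=1$, and $w=O(e^{-\sigma t})$ for every $\sigma<\gamma$. Subtracting $\eta$ from $\mathcal G\eta$ shows that $\ell(\eta)=\ell(g*(c\eta))$. Hence

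$$
\ell(\eta)=-\int_0^\infty cw\eta\,dt,\qquad
w(t)=\int_t^\infty g(t'-t)c(t')w(t')\,dt'.\tag{13}
$$

An exponentially decaying solution $\bar w$ of the second equation with $\bar w(0)=0$ must vanish, because $\eta\mapsto\int c\bar w\eta$ annihilates the range of $\mathcal L$. Thus Eq. (13) and $w(0)=1$ determine $w$.

Put $W(t)=\int_t^\infty cw\,dt'$ for $t\ge0$, and $r=\hat W$. Integration by parts gives $\ell(X_a)=-(r,a)$, $(r,1)=1$, and $\int_t^\infty\dot g(t'-t)W(t')dt'=w(t)$. The variance of $\ell(\zeta)$ is therefore

$$
\Delta=\|r\|^2-1=2\int_0^\infty wW\,dt-1.\tag{14}
$$

It is positive, since $\ell(X_{z_1})\ne0$ for $X_{z_1}$ close to $g$.

From now on $\sigma=\gamma/8$. Let $q$ be the critical trajectory of a finite-energy source $x$, and take $c=F'(q)$. For $|\eta|_\sigma\le1$ set

$$
q_1=\mathcal G\eta,\qquad q_2=\tfrac12\mathcal G\big(g*[F''(q)q_1^2]\big),\qquad
Q(\eta)=-\int_0^\infty wF''(q)\,q_1^2\,dt .
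$$

The function $q+q_1+q_2$ solves Eq. (7) with source $x+\eta$ and velocity $v_c[x]+\ell(\eta)+Q(\eta)/2$, up to a residual force bounded by $C|\eta|_\sigma^3e^{6\sigma t}$. This function is $o(e^{\gamma t})$, so it is exactly critical once the residual is included in the source. The Lipschitz bound in $E_{7\sigma}$ then gives

$$
v_c[x+\eta]=v_c[x]+\ell(\eta)+\tfrac12Q(\eta)+O(|\eta|_\sigma^3).\tag{15}
$$

The form $Q$ is an absolutely convergent integral of squares of linear functionals. It is therefore of trace class on $\mathcal H_0$.

### D. A sum rule

Give the particle a Maxwellian initial velocity and write $X=\sqrt TX_N$. Then $q(t)=S_t[q_0+X]$, where $S_t$ is the solution map of Eq. (7). Its derivative $S_t'$ is given by Eq. (9). Differentiating Eq. (7) in time gives $\dot q(t)=S_t'[\dot X+F(q_0)g]$.

Let $\varphi$ be a smooth step, equal to $0$ below $-1$ and to $1$ above $1$. Then $\partial_t\langle\varphi(q(t))\rangle$ is a sum of three terms.

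1. The part $\dot X-\dot X(0)$ contributes the derivative at $\theta=0$ of $\langle\varphi(S_t[q_0+X(\theta+\cdot)-X(\theta)])\rangle$. This is zero, because $X$ has stationary increments. The differentiation is allowed because $X$ is differentiable in mean square, uniformly in time, and the Taylor remainder for an increment $\eta$ is at most $C[\eta(t)^2+\int_0^t\eta^2]$.
2. The constant $\dot X(0)$ contributes $\partial_{q_0}\langle\dot X(0)\varphi\rangle$.
3. The part $F(q_0)g$ contributes $F(q_0)\langle\partial_{v_0}\varphi\rangle=F(q_0)\langle\dot X(0)\varphi\rangle/T$.

Together these give

$$
\partial_t\big[e^{-V(q_0)/T}\langle\varphi\rangle\big]=\partial_{q_0}\big[e^{-V(q_0)/T}\langle\dot X(0)\varphi\rangle\big].
$$

Integrate over a finite interval of $q_0$, average over $0<t<L$, and let $L\to\infty$. The left side tends to zero. By Section II B, $\langle\dot X(0)\varphi\rangle\to\sqrt{T/2\pi}\,\langle e^{-v_c^2/2T}\rangle$. Consequently

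$$
\Big\langle e^{-\Psi(\sqrt T\zeta)^2/2T}\Big\rangle=\kappa(T)\,e^{-B/T},\tag{16}
$$

where $\kappa(T)\le1$ does not depend on $q_0$.

At $q_0=0$, Eq. (16) is the expression for the transmission factor used in [11,12]. Its independence of $q_0$ extends the conservation of reactive flux [14] to dynamics with memory.

For $q_0=0$ the noiseless critical trajectory is $q\equiv0$. Then $w=e^{-s_1t}$ and $\Delta=y^{-2}-1$. Equation (15) and bounded convergence give $\kappa(T)\to(1+\Delta)^{-1/2}=y$ as $T\to0$.

## III. Analysis of the probability

### A. Energies near the threshold

Let $v^{(0)}=\Psi(0)$ be the noiseless critical velocity, and let $\Delta_0$ be Eq. (14) for its trajectory. By Fernique's theorem, $|\zeta|_\sigma^2\le C\ln(1/T)$ except on an event of probability at most $T$. Outside this event, Eq. (15) shows that $\Psi(\sqrt T\zeta)$ differs from the Gaussian variable $v^{(0)}+\sqrt T\ell(\zeta)$ by $O(T\ln(1/T))$. Hence, uniformly in $v_0$,

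$$
P=\frac12\mathrm{Erfc}\left\{\frac{v^{(0)}-v_0}{\sqrt{2T\Delta_0}}\right\}+O\big(\sqrt T\ln(1/T)\big).\tag{17}
$$

For a parabola $\Psi$ is affine, so there is no remainder. In that case $v^{(0)}=\sqrt{2B}/y$ and $\Delta_0=y^{-2}-1$, and Eq. (17) reduces to Eq. (1).

### B. Energies away from the threshold

For $v<v^{(0)}$ define the least bath energy that permits passage,

$$
I(v)=\min\{\tfrac12\|z\|^2:\ z\in\mathcal H_0,\ \Psi(X_z)\le v\}.\tag{18}
$$

Adding multiples of $z_1$ shows that the set is not empty, and that a strict inequality gives the same infimum. The minimum is attained by compactness. The large-deviation principle therefore gives $T\ln P\to-I(v_0)$ for every $v_0<v^{(0)}$.

At a minimizer $z$ one has $\Psi(X_z)=v$. Let $\ell,r,\Delta,Q$ refer to its critical trajectory. Stationarity gives $z=\lambda(r-1)$ with $\lambda=\sqrt{2I/\Delta}$.

Suppose that the minimizer is unique and non-degenerate. By non-degenerate we mean that $\|z'\|^2+\lambda Q(X_{z'})>0$ for all nonzero $z'\in\mathcal H_0$ with $\ell(X_{z'})=0$. Decompose $\zeta=\ell(\zeta)e+\zeta_\perp$ with $e=-X_{r-1}/\Delta$. The two parts are independent.

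Let $v_0=v+\xi\sqrt T$ with $\xi$ bounded. By compactness and uniqueness, noise outside the ball $|\sqrt T\zeta-X_z|_\sigma<\rho$ contributes at most $e^{-(I+\delta)/T}$ for some $\delta>0$. A Cameron–Martin shift by $X_z$ turns the remaining contribution into

$$
e^{-I/T}\Big\langle e^{\lambda\ell(\zeta)/\sqrt T}\,;\ \Psi(X_z+\sqrt T\zeta)<v_0,\ \sqrt T|\zeta|_\sigma<\rho\Big\rangle .
$$

Put $\ell(\zeta)=\xi+\sqrt T\theta$ and $\zeta_\xi=\xi e+\zeta_\perp$. By Eq. (15), the first condition becomes

$$
\theta+\tfrac12Q(\zeta_\xi)+O\big(\rho|\theta|+\rho|\zeta_\xi|_\sigma^2\big)<0,
$$

and the remainder tends to zero pointwise as $T\to0$. The integrand is thus dominated by a constant times $e^{\lambda\theta}$, restricted to $\theta<-Q(\zeta_\xi)/2+C\rho|\zeta_\xi|_\sigma^2$.

Non-degeneracy makes $\exp[-\lambda Q(\zeta_\xi)/2]$ integrable to a power greater than one. For small $\rho$, Hölder's inequality and Fernique's theorem then make the majorant integrable. Dominated convergence gives

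$$
P\simeq\frac{\sqrt T}{\lambda}\,e^{-I/T+\lambda\xi/\sqrt T}\,p(\xi),\qquad
p(\xi)=\frac{e^{-\xi^2/2\Delta}}{\sqrt{2\pi\Delta}}\Big\langle e^{-\lambda Q(\zeta_\xi)/2}\Big\rangle .\tag{19}
$$

For $\xi=0$ this reads

$$
P\simeq\frac A2\,\mathrm{Erfc}\sqrt{\frac IT},\qquad
A=\Big\langle e^{-\lambda Q(\zeta_\perp)/2}\Big\rangle=\det(1+\lambda Q_\perp)^{-1/2},\tag{20}
$$

where $Q_\perp$ is the restriction of $Q$ to the kernel of $\ell$ in $\mathcal H_0$. If there are finitely many non-degenerate minimizers, their prefactors add. Above the threshold the same argument applies to $1-P$, with the inequality in Eq. (18) reversed and $\lambda<0$.

### C. The optimal energy

Since $H\ge0$ on critical trajectories, Eq. (8) gives $I\ge B-K$. We now determine when equality holds, and show that the minimizer is then automatically unique and non-degenerate.

*The ascent.* By Eq. (16), $\kappa\to y$ and Varadhan's lemma, the minimum of $\frac12\|z\|^2+\frac12\Psi(X_z)^2$ equals $B$. So a critical trajectory with $H=0$ exists, and every such trajectory is a minimizer.

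Denote one of them by $q_*$, with initial velocity $v_*$ and bath state $z_*$. Stationarity gives $z_*=v_*(r-1)$, that is, $a_*(0)=v_*r$. Since $\|a_*(t)\|^2=-2V(q_*(t))\to0$, Eqs. (8) and (11) imply $F(q_*)=-v_*W$. It follows that $q_*$ decays exponentially, that $v_*\ne0$, and that

$$
u:=\dot q_*=v_*w,\qquad q_*(t)=\int_t^\infty g(t'-t)F(q_*(t'))\,dt',\qquad q_*(0)=q_0.\tag{21}
$$

The position never vanishes, since $q=0$ with $H=0$ is the equilibrium state. Restarting the argument at time $t$ shows that $u(t)\neq0$. Hence $u>0$ throughout.

The difference of two exponentially decaying solutions of Eq. (21) solves Eq. (13), with a difference quotient for $c$, and vanishes at $t=0$. So $q_*$ is unique. Equation (21) says that $q_*(-t)$ is the noiseless descent from the top. We set $K_*=v_*^2/2$, which is smaller than $B$ because $z_*\ne0$.

The function $\Psi(X_{\theta z_*})$ cannot vanish for $0\le\theta\le1$, since that would give $H<0$. Thus $v^{(0)}\ge\sqrt{2B}>v_*$. We conclude that

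$$
I(v_0)\ge B-K,\quad\text{with equality if and only if } v_0=v_* .
$$

At $v_*$ the minimizer is unique and $\lambda=v_*$.

*Fluctuations about the ascent.* Put $c=F'(q_*)$. The quantities $q_*,u,\dot c,\|a_*\|,\|\dot a_*\|$ are all $O(e^{-7\sigma t})$.

Call a solution $(\delta q,\delta a)$ of the linearized flow *tangent* if $\delta q\in E_\sigma$. By Section II C, the tangent solutions form a hyperplane. On them the conserved quantity $\delta H=(a_*,\delta a)-F(q_*)\delta q$ tends to zero. The hyperplane is therefore $\delta H=0$.

For a tangent solution, differentiation shows that

$$
\Gamma=\|\delta a(t)\|^2-c(t)\,\delta q(t)^2-\int_t^\infty\dot c\,\delta q^2\,dt'\tag{22}
$$

is independent of $t$. If $\delta q(0)=0$, then $\delta a(0)=\ell(X_z)+z$ for some $z\in\mathcal H_0$. Since $\dot c=v_*wF''(q_*)$, in this case

$$
\Gamma=\|z\|^2+\ell(X_z)^2+v_*Q(X_z).
$$

The time-shift mode $(u,\dot a_*)$ is tangent. Letting $t\to\infty$ in Eq. (22) shows that adding it to a tangent solution does not change $\Gamma$. Since $u>0$, we may use it to set $\delta q(L)=0$ at any chosen time $L$. Then $\delta a(L)$ is an arbitrary vector orthogonal to $a_*(L)$.

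For large $L$, the operator $\mathcal L$ built from $c(L+\cdot)$ is close in norm to the parabolic one. Hence $|\delta q(L+t)|\le Ce^{\sigma t}\|\delta a(L)\|$, and uniformly

$$
\Gamma=\|\delta a(L)\|^2\,[1+o(1)].
$$

So $\Gamma$ is positive definite on tangent solutions with $\delta q(0)=0$. In particular, the minimizer is non-degenerate and Eq. (19) applies.

*The prefactor.* Apply the same localization and shift to the left side of Eq. (16). By Eq. (15), the shifted integrand is $e^{-B/T}\exp[-\frac12\ell^2-\frac12v_*Q]$ times a factor that tends to one and is bounded by $e^{C\rho|\zeta|_\sigma^2}$. Positivity of $\Gamma$ again permits dominated convergence, so

$$
y=\Big\langle e^{-\ell(\zeta)^2/2-v_*Q(\zeta)/2}\Big\rangle=\int e^{-\xi^2/2}p(\xi)\,d\xi .
$$

Thus $e^{-\xi^2/2}p(\xi)/y$ is the density of $\ell$ under the Gaussian measure with weight $e^{-\Gamma/2}$. It is a centered normal density with variance $\sup\ell^2/\Gamma$, which we call $\Sigma/v_*^2$. Insert this into Eq. (19), using $I=B-K_*$ and $K=K_*+v_*\xi\sqrt T+\xi^2T/2$. The result is Eq. (2).

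*The width.* It remains to evaluate $\Sigma$. Write $\dot u_0=\dot u(0)$ and $\delta K=v_*\delta\dot q(0)-\dot u_0\,\delta q(0)$. This functional vanishes on the time-shift mode and equals $v_*\ell$ when $\delta q(0)=0$. Hence $\Sigma=\sup\delta K^2/\Gamma$ over tangent solutions, taken modulo that mode.

Define $k$ and $M$ by

$$
k=v_*\dot g+\dot u_0\,g+g*(ck),\qquad M(t)=\dot u_0+\int_0^tck\,dt'.\tag{23}
$$

Equation (13) gives $\ell(\dot g)=\dot w(0)=\dot u_0/v_*$ and $\ell(g)=-1$. So $\ell$ annihilates the source in Eq. (23), and $k$ and $M$ are $O(e^{\sigma t})$.

Let $b(t)=e^{i\omega t}[v_*+\int_0^te^{-i\omega t'}M\,dt']$, so that $(1,b)=k$. Differentiation shows that $(b,\delta a)-M\delta q$ is constant, and hence equal to $\delta K$. Setting $\delta q(L)=0$ as above gives

$$
\Sigma=\lim_{L\to\infty}\Big[\|b\|^2-\frac{(b,a_*)^2}{\|a_*\|^2}\Big]_{t=L}.
$$

Two further differentiations give

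$$
\frac d{dt}\Big[\|b\|^2-\frac{M^2}c\Big]=\frac{\dot cM^2}{c^2},\qquad
\frac d{dt}\Big[(b,a_*)-\frac{MF(q_*)}c\Big]=\frac{\dot cMF(q_*)}{c^2}.
$$

The second bracket vanishes at infinity. Integrate it from $L$ to $\infty$, and use $\|a_*\|^2=-2V(q_*)$ and the monotonicity of $q_*$. This gives $(b,a_*)^2/\|a_*\|^2=M^2/c+o(1)$. Integrating the first identity, we finally obtain

$$
\Sigma=v_*^2-\frac{\dot u_0^2}{c(0)}+\int_0^\infty\frac{\dot c\,M^2}{c^2}\,dt.\tag{24}
$$

The integral converges exponentially, even for power-law memory. Thus Eq. (2) requires only the root $y$, the trajectory (21) and the linear equation (23).

For a parabola, $q_*=q_0e^{-s_1t}$. Then $K_*=y^2B$ and $\Sigma=2y^2(1-y^2)B$, in agreement with Eq. (1).

For Markovian friction, $\tilde\chi=\beta$, the ascent solves $\ddot q_*-\beta\dot q_*=F(q_*)$. Equation (23) is solved by $k=e^{-\beta t}u$, with $M=\dot k+\beta k$. Since $\|b(L)\|^2=v_*^2+2\int_0^LMk\,dt$, we find for any barrier in the class (4)

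$$
B-K_*=\beta\int_0^\infty u^2dt,\qquad \Sigma=2\beta\int_0^\infty e^{-2\beta t}u^2dt.\tag{25}
$$

### D. Influence of the barrier shape

At $K=K_*$, comparison of Eqs. (2) and (20) evaluates the determinant:

$$
\lim_{T\to0}\frac{P}{P_{\max}}=y\sqrt{\frac{2(B-K_*)}{\Sigma}}
=\Big\langle\exp\Big[\frac12\int_0^\infty uF''(q_*)(\mathcal G\zeta_\perp)^2dt\Big]\Big\rangle .\tag{26}
$$

Here $u>0$. Also $\mathcal G\zeta_\perp(t)$ has positive variance for $t>0$, by the density result of Section II B.

Suppose that $F''\ge0$ on $[q_0,0]$ and is not identically zero there. Then the ratio (26) is larger than one, so *the parabolic maximum is exceeded at low temperature*. For $F''\le0$, not identically zero, the ratio is smaller than one.

In the latter case a stronger statement is possible. Let $h_-$ be the function (5) for curvature $\Omega_-^2$. Assume that $h_->0$ for $t>0$ and that $F''\le0$ everywhere. Equation (7) can be rewritten as

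$$
q=x+\Omega_-^2h_-*x+v_0h_-+h_-*[F(q)-\Omega_-^2q].
$$

The function in brackets is concave and nondecreasing. Every Picard iterate is therefore concave in $(x,v_0)$, and so is $q(L)$. Hence $v_L$ and $\Psi$ are convex.

It follows that the minimizer in Eq. (18) is unique and that $Q\ge0$. Thus Eq. (20) holds for every $v_0<v^{(0)}$ with no further hypothesis. Moreover, the passing set lies in its tangent half-space at the minimizer. For $K<B$ and *at every temperature*, this gives

$$
P\le\tfrac12\mathrm{Erfc}\sqrt{I/T}\le\tfrac12\mathrm{Erfc}\sqrt{(B-K)/T}.\tag{27}
$$

### E. Influence of the memory

We finally verify the assumptions. For the Markovian, exponential and exponential-cosine FMFs of [6], the density $n$ is continuous and positive, so (A1) holds. For the non-Ohmic FMF, $\tilde\chi=\beta_\alpha s^{\alpha-1}$ with $0<\alpha<2$, one has

$$
1/n\ \propto\ \omega^{3-\alpha}+\beta_\alpha^2\omega^{\alpha-1}-2\beta_\alpha\omega\cos(\pi\alpha/2),
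$$

which is locally integrable.

For (A2), let $s_-$ and $R_-$ be the root and residue belonging to $h_-$, and put $d=c-\Omega_-^2\ge0$. Equation (6) becomes $U(\cdot,t')=h_-(\cdot-t')+h_-*(dU)$. There are two sufficient conditions.

*Positive response, arbitrary anharmonicity.* Suppose that $h_->0$ for $t>0$. By Eq. (5), $h_-(t)$ lies between two positive multiples of $e^{s_-t}\min(t,1)$. Hence $h_-(t-t')\le Ce^{-s_-t'}h_-(t)$. The iteration for $U$ has nonnegative terms and preserves this inequality. So (A2) holds with $\gamma=s_-$, for any $\Omega_+$.

Since $h_-=g+\Omega_-^2\,g*g+\cdots$, it is enough that $g\ge0$. This means that the free mean-square displacement is nondecreasing. When $d\nu=n\,d\omega$, we have $g=\int(n/\omega)\sin\omega t\,d\omega$. Pairing successive half-periods shows that $g\ge0$ whenever $\omega/n$ is nondecreasing. This gives the following cases.

- **Markovian friction.** Here $\omega/n\propto\omega(\omega^2+\beta^2)$, and every $\beta>0$ is allowed.
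- **Non-Ohmic friction.** The condition holds for $\alpha\ge1$, and for $\alpha<1$ when $\alpha(4-\alpha)\ge4\cos^2(\pi\alpha/2)$. This includes $0.53\le\alpha<2$.
- **Exponential friction,** $\chi=(\beta/\tau)e^{-t/\tau}$. Here $\omega/n\propto\omega[(\beta-\tau\omega^2)^2+\omega^2]$, which is nondecreasing for $\beta\tau\le3/(6-2\sqrt5)\approx1.96$.

Long exponential memory, $\tau\ge\beta/\Omega_-^2$, is also allowed. In that case $\ddot h_-=[\Omega_-^2-\chi(0)]h_--\dot\chi*h_-$ has nonnegative coefficients, so $h_-(t)\ge t$.

*Arbitrary FMF, finite anharmonicity.* Let $C_0=\sup_te^{-s_-t/2}|h_-(t)-R_-e^{s_-t}|$, so that $C_0\ge R_-$. Suppose that

$$
\Omega_+^2-\Omega_-^2\le\frac{s_-R_-}{48\,C_0^2}.\tag{28}
$$

The Neumann series of Eq. (6) shows that $Y(t)=U(L,L-t)$ solves $Y=h_-+h_-*(\bar dY)$, where $\bar d(t)=d(L-t)$. Put $\bar Y=e^{-s_-t}Y$ and $\phi=1+\int_0^t\bar d\,\bar Y\,dt'$.

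As long as $|\bar Y|\le3C_0\phi$, Eq. (28) gives $|\dot\phi|\le s_-\phi/4$. The equation for $Y$ then gives

$$
|\bar Y-R_-\phi|\le\big(R_-/4+C_0e^{-s_-t/4}\big)\phi .
$$

This improves the assumed bound to $|\bar Y|\le\frac94C_0\phi$. By continuity, the bound therefore holds on all of $[0,L]$. For large $L$ it also gives $\bar Y(L)\ge R_-\phi(L)/2$. Consequently

$$
|U(L,t)|\le(6C_0/R_-)\,e^{-3s_-t/4}\,U(L,0),
$$

which is (A2).

## IV. Conclusion

The over-passing probability for a concave anharmonic barrier with memory friction is the distribution function of a single critical velocity. This velocity obeys the sum rule (16) at every temperature. At low temperature the parabolic formula (1) is replaced by Eq. (17) near the threshold and by Eq. (20) away from it.

The condition $K=y^2B$ for optimal passage becomes the statement that $K$ equals the kinetic energy delivered by a noiseless descent. Around this energy, Eqs. (2) and (24) give both the exponent and the prefactor, with no non-degeneracy hypothesis. For FMFs with positive response, the parabolic maximum remains a bound at all temperatures when $V'''\ge0$. It is exceeded at low temperature when $V'''$ has the opposite sign.

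The treatment has three limitations. It is classical and excludes potentials with wells. For FMFs whose response $h_-$ changes sign, (A2) has been established only in the range (28). At a general energy, and outside the convex case of Section III D, the prefactor in Eq. (20) assumes non-degenerate minimizers, although the exponent does not.
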